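# Flexible convex polyhedra without parallel edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex polytope is flexible if it can be deformed while its edges keep their lengths and its faces stay flat. The Euclidean examples in the literature derive from Minkowski sums and have parallel edges. We show that every trapezohedron with kite faces is flexible, unless it has full rotational symmetry. This yields a flexible convex polyhedron with no parallel edges, as well as flexible convex polyhedra in hyperbolic and spherical space. It also shows that rigidity is not an affine invariant. These results answer four questions of Adrian-Himmelmann, Schulze and Winter. We then prove a necessary condition for flexibility that holds in every dimension $d\ge3$ and in all three geometries: a signed sum of edge lengths must vanish (modulo $\pi$ on the sphere).

## 1. Introduction

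Cauchy's theorem says that a convex polyhedron with rigid faces cannot move. If we fix only the edge lengths and require the faces to stay flat, then some convex polyhedra do move, the cube among them. Adrian-Himmelmann, Schulze and Winter [1] began the systematic study of such flexes and proved that a generic convex polyhedron has none. The subject is developed further in [2].

All flexes found in [1] come from Minkowski sums, possibly with further pieces glued on. This led to the following questions.

1. Must a flexible polytope of dimension $d\ge3$ have parallel edges? [1, Question 4.4]
2. Is every flex either a Minkowski flex or dissectable by a hyperplane into simpler motions? [1, Question 4.2]
3. Is rigidity invariant under affine maps? [1, Question 4.3]
4. Are there flexible convex polyhedra in hyperbolic or spherical space? [1, Section 6.4]

The answers are no, no, no and yes.

**Theorem 1.1.** *Let $P_*\subset\mathbb R^3$ be the convex hull of all coordinate permutations of*
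$$(0,0,0),\quad(270,270,270),\quad(165,75,-60),\quad(168,168,-84),\quad(176,8,8).$$

*(i) $P_*$ is flexible, and no two of its edges are parallel.*

*(ii) $P_*$ has a flex that is neither a Minkowski flex nor dissectable.*

*(iii) Almost every affine image of $P_*$ is rigid.*

*(iv) Hyperbolic and spherical space contain flexible convex polyhedra of the same combinatorial type and of arbitrarily small diameter.*

The polyhedron $P_*$ is a *trapezohedron*: like a ten-sided die, it consists of two fans of quadrilaterals that meet along a zigzag. Its twelve faces are kites, and this is what makes it move. We call a trapezohedron *rotational* if a rotation advances each fan by one face.

**Theorem 1.2.** *In Euclidean, hyperbolic and spherical 3-space, every kite trapezohedron that is not rotational is flexible. In $\mathbb R^3$ such polyhedra exist with $2n$ faces for every $n\ge5$.*

So flexibility does not force a coincidence among edge directions. It does force one among edge lengths.

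**Theorem 1.3.** *Let $P$ be a flexible convex polytope of dimension $d\ge3$ in Euclidean or hyperbolic space. Then some 3-face of $P$ has a non-empty set $C$ of edges whose lengths satisfy*
$$\sum_{e\in C}\pm\ell_e=0$$
*for a suitable choice of signs. In the unit sphere the same holds modulo $\pi$.*

In particular, a Euclidean or hyperbolic convex polytope of dimension $d\ge 3$ is rigid whenever the subset sums of its edge lengths are distinct.

**Remark 1.4.** These results relate to earlier work as follows.

- *Rigid faces.* Bricard's octahedra [4] and Connelly's sphere [6] flex with rigid faces, and are necessarily non-convex. Theorem 1.2 gives convex counterparts in the setting of [1]. Its mechanism is a porism, in the spirit of Darboux's porism for folding quadrilaterals [12].
- *Curved spaces.* Schlenker [17] showed that dihedral angles, and dually edge lengths, need not determine a convex spherical polyhedron. There are also easy spherical flexes, such as a pyramid whose apex is the pole of its base. That construction needs edges of length $\pi/2$ and has no compact hyperbolic analogue.
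- *Length relations.* For polyhedra with rigid faces, Alexandrov [3] deduced a rational relation among the edge lengths from the constancy of the Dehn invariant [9]. Gallet, Grasegger, Legerský and Schicho [10, 11] obtained a signed sum along a cycle. As they do, we pass to a point at infinity of the complexified motion. In our setting the faces can degenerate there too. We control this with the action on a tree, a device borrowed from Culler and Shalen [8].
- *Generic rigidity.* The main theorem of [1] gives first-order rigidity for generic polyhedra. Theorem 1.3 concerns continuous motions only, but it holds for all $d\ge3$ and confines the exceptions to finitely many explicit linear conditions.

### 1.1. Structure of the paper

Section 2 fixes notation. Section 3 constructs the flex of a kite trapezohedron. Section 4 provides the examples, which completes Theorem 1.2 and parts (i), (ii) and (iv) of Theorem 1.1. Section 5 proves Theorem 1.3 and deduces part (iii). Section 6 collects open questions.

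## 2. Polytopes, motions and the three geometries

Polytopes are convex and compact, and spherical ones lie in an open hemisphere. A *polyhedron* is a 3-dimensional polytope.

As in [1], a *motion* of $P$ moves the vertices and facet hyperplanes continuously, preserving incidences and edge lengths. It is a *flex* if its members are not all congruent. We call $P$ *flexible* if it has a flex and *rigid* otherwise. Strict convexity is an open condition, so for a short time a motion consists of convex polytopes of the type of $P$.

We use two classical theorems, both valid in all three geometries. Let $P$ and $P'$ be polytopes of the same combinatorial type.

- **Cauchy's theorem** [15]. If $d\ge3$ and corresponding facets are congruent, then $P$ and $P'$ are congruent.
- **Stoker's theorem** [19] (see also [5]). If $d=3$ and corresponding edge lengths and dihedral angles agree, then $P$ and $P'$ are congruent.

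To treat the three geometries together, we model the 3-space of curvature $\kappa$ as
$$\mathbb X_\kappa=\{v\in\mathbb R^4\mid v_0^2+\kappa(v_1^2+v_2^2+v_3^2)=1\},$$
with $v_0>0$ if $\kappa\le0$. Lines and planes are cut out by linear subspaces. The function
$$\delta(v,w)=\kappa^{-1}(v_0-w_0)^2+\sum_{i=1}^3(v_i-w_i)^2,$$
with the first term omitted for $\kappa=0$, is an increasing function of the distance.

For covectors $\xi,\eta$ put $\xi^\sharp=(\kappa\xi_0,\xi_1,\xi_2,\xi_3)$ and $\langle\xi,\eta\rangle=\xi(\eta^\sharp)$. Two intersecting planes $\ker\xi$ and $\ker\eta$ are perpendicular if and only if $\langle\xi,\eta\rangle=0$. Each tangent vector at $v$ equals $\xi^\sharp$ for a unique $\xi$ with $\xi(v)=0$. If $v$ and $w$ move with velocities $\xi^\sharp$ and $\eta^\sharp$, written in this way, then
$$\dot\delta(v,w)=-2\xi(w)-2\eta(v).\tag{2.1}$$
Finally, $[u,v,w]$ denotes the covector $\det(u,v,w,\,\cdot\,)$.

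## 3. Kite trapezohedra

**Definition 3.1.** An *$n$-trapezohedron* is a polyhedron with vertices $N$, $S$ and $x_k,y_k$ for $k\in\mathbb Z/n$, whose faces are $Nx_ky_kx_{k+1}$ and $Sy_{k-1}x_ky_k$. It is a *kite trapezohedron* if
$$x_{k+1}=R_{Ny_k}x_k,\qquad y_k=R_{Sx_k}y_{k-1}\qquad\text{for all }k,\tag{3.1}$$
where $R_{vw}$ is the half-turn about the line $vw$. It is *rotational* if an isometry fixing $N$ and $S$ sends $(x_k,y_k)$ to $(x_{k+1},y_{k+1})$ for all $k$.

Thus each face is a kite whose *axis* is the diagonal $Ny_k$ or $Sx_k$. There are at most three edge lengths: $a$ along the zigzag, $b$ at $N$, and $c$ at $S$.

Fix $N$ and $S$, and put
$$W(x,y)=\det(N,S,x,y),\qquad M=\{(x,y)\in\mathbb X_\kappa^2\mid W(x,y)\ne0\}.$$
Consider the involutions
$$F(x,y)=(R_{Ny}x,\,y),\qquad G(x,y)=(x,\,R_{Sx}y).$$
Both preserve $\delta(N,x)$, $\delta(x,y)$ and $\delta(y,S)$. Since $x+R_{Ny}x\in\operatorname{span}(N,y)$, the map $F$ reverses the signs of $W$ and of $[N,x,y]$. Likewise $G$ reverses the sign of $W$. In particular both maps act on $M$.

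By (3.1), the pairs $(x_k,y_k)$ form a periodic orbit of $T=G\circ F$. We shall find a flow that commutes with $T$. It then carries periodic orbits to periodic orbits.

### 3.1. A vector field

Define a vector field $\Xi$ on $M$ by $\dot x=\xi^\sharp$ and $\dot y=\eta^\sharp$, where
$$\xi=\big[x,N,[S,x,y]^\sharp\big],\qquad\eta=\big[y,S,[N,x,y]^\sharp\big].\tag{3.2}$$
It is modelled on the Hamiltonian flow of the volume on the Kapovich–Millson space [14] of quadrilaterals $NxyS$. We will not need that structure.

Let $N^*,S^*,x^*,y^*$ be the basis dual to $N,S,x,y$. Then $[S,x,y]=-WN^*$ and $[N,x,y]=WS^*$, and expanding (3.2) gives
$$\begin{aligned}\xi&=W^2\big(\langle N^*,y^*\rangle S^*-\langle N^*,S^*\rangle y^*\big),\\ \eta&=W^2\big(\langle N^*,S^*\rangle x^*-\langle S^*,x^*\rangle N^*\big).\end{aligned}\tag{3.3}$$
Note that exchanging the roles of $(N,x)$ and $(S,y)$ replaces $\Xi$ by $-\Xi$.

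**Lemma 3.2.** *The field $\Xi$ preserves $\delta(N,x)$, $\delta(x,y)$, $\delta(y,S)$ and $W$.*

*Proof.* By (3.3) we have $\xi(N)=\eta(S)=0$ and $\xi(y)+\eta(x)=0$. So (2.1) gives the first three claims. For the last,
$$\dot W=W\big(\langle x^*,\xi\rangle+\langle y^*,\eta\rangle\big),$$
and after inserting (3.3) the four terms cancel in pairs. ∎

**Lemma 3.3.** *We have $F_*\Xi=G_*\Xi=-\Xi$. Hence $T_*\Xi=\Xi$.*

*Proof.* By symmetry it suffices to treat $F$. Put $\Delta=F_*\Xi+\Xi$.

The map $F$ fixes $y$ and reverses $[N,x,y]$, so by (3.2) it reverses $\eta$. Hence the $y$-component of $\Delta$ vanishes. Write its $x$-component as $\zeta^\sharp$ with $\zeta(x)=0$.

Up to sign, $F$ preserves the four functions of Lemma 3.2. So $\Delta$ annihilates all of them. By (2.1) this gives $\zeta(N)=\zeta(y)=0$, that is, $\zeta=\lambda S^*$. The condition on $W$ then reads $\lambda\langle x^*,S^*\rangle=0$. Thus $\Delta=0$ wherever the planes $NSy$ and $Nxy$ are not perpendicular. Such pairs are dense in $M$, so $\Delta=0$ everywhere. ∎

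### 3.2. Proof of the first part of Theorem 1.2

Let $(x_k^t,y_k^t)$ be the integral curve of $\Xi$ through $(x_k,y_k)$, and keep $N$ and $S$ fixed. By Lemma 3.3, $T$ maps the $k$-th curve to an integral curve through $(x_{k+1},y_{k+1})$. By uniqueness this is the $(k+1)$-st curve. So (3.1) holds for all small $t$, and the faces remain planar kites. By Lemma 3.2 the lengths $a,b,c$ are constant. We have constructed a motion.

Suppose it is trivial. By (2.1) and (3.3),
$$\dot\delta(S,x)=-2W^2\langle N^*,y^*\rangle,\qquad\dot\delta(N,y)=2W^2\langle S^*,x^*\rangle,$$
and both must vanish at every $(x_k,y_k)$. So the plane $NSx_k$ is perpendicular to the kite with axis $Sx_k$, and the reflection in this plane exchanges $y_{k-1}$ and $y_k$. Likewise the reflection in $NSy_k$ exchanges $x_k$ and $x_{k+1}$.

The product of the reflections in $NSy_0$ and $NSx_1$ therefore sends $(x_0,y_0)$ to $(x_1,y_1)$. It fixes $N$ and $S$, so it commutes with $T$. Hence the trapezohedron is rotational. ∎

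### 3.3. The Euclidean equations

In $\mathbb R^3$ the field (3.2) reads
$$\dot x=\big((x-S)\times(y-S)\big)\times(x-N),\qquad\dot y=\big((x-N)\times(y-N)\big)\times(y-S).$$
Put $D=\|N-S\|$, and let $X_k=\|x_k-S\|^2$ and $Y_k=\|y_k-N\|^2$ be the squared lengths of the axes.

The vector $v=y_k-y_{k-1}$ is perpendicular to $x_k-S$, and it satisfies
$$(x_k-S)\times(y_k-S)=\tfrac12(x_k-S)\times v,\qquad Y_k-Y_{k-1}=2\langle v,x_k-N\rangle.$$
This gives the first of the following equations, and the second follows by symmetry:
$$\dot X_k=\tfrac12X_k(Y_{k-1}-Y_k),\qquad\dot Y_k=\tfrac12Y_k(X_k-X_{k+1}).\tag{3.4}$$
So the axes evolve by the Volterra lattice [13].

Next, place $N$ at the origin. Then $x_k+x_{k+1}=2\langle x_k,y_k\rangle y_k/Y_k$. Take the inner product with $S$ and use the law of cosines. With $K=a^2+b^2+c^2+D^2$, every orbit of $T$ satisfies
$$\begin{aligned}X_k+Y_k+X_{k+1}&=K-(b^2-a^2)(D^2-c^2)/Y_k,\\ Y_{k-1}+X_k+Y_k&=K-(c^2-a^2)(D^2-b^2)/X_k,\end{aligned}\tag{3.5}$$
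where the second line again follows by symmetry. This recurrence belongs to the family of Quispel, Roberts and Thompson [16].

## 4. Flexible polyhedra

### 4.1. The polyhedron $P_*$

We prove Theorem 1.1(i). Write
$$N=0,\quad S=(270,270,270),\quad x=(165,75,-60),\quad y=(168,168,-84),\quad y'=(176,8,8).$$
Let $\hat x=(75,165,-60)$ and $\check x=(165,-60,75)$. Then
$$\frac{x+\hat x}2=\frac57\,y,\qquad\frac{x+\check x}2=\frac{15}{16}\,y',\qquad\frac{y+y'}2=S+\frac{14}{15}(x-S).\tag{4.1}$$
Moreover $x-\hat x\perp y$, $\;x-\check x\perp y'$ and $y-y'\perp x-S$. So $Nxy\hat x$, $Nxy'\check x$ and $Syxy'$ are convex kites.

To see that they are faces, we evaluate three linear functionals.

| functional | $N$ | $x$ | $y$ | $y'$ | $S$ |
|---|---|---|---|---|---|
| $(-1,-1,-4)$ | $0$ | $0$ | $0$ | $-216$ | $-1620$ |
| $(1,-11,-11)$ | $0$ | $0$ | $-756$ | $0$ | $-5670$ |
| $(131,-13,-34)$ | $0$ | $22680$ | $22680$ | $22680$ | $22680$ |

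All these functionals and points have weakly decreasing entries. By the rearrangement inequality, a functional attains its maximum over a permutation orbit exactly at the listed point and at its images under the permutations fixing the functional. Hence the three kites are faces of $P_*$.

Their images under coordinate permutations are $3+3+6$ kites that form a closed surface, so there are no other faces. Thus $P_*$ is a kite 6-trapezohedron, with
$$a^2=9234,\qquad b^2=36450,\qquad c^2=146124.$$
The $x_k$ are the permutations of $x$, and the $y_k$ are alternately permutations of $y$ and of $y'$. So $Y_k$ alternates between $63504$ and $31104$. Hence $P_*$ is not rotational, and it is flexible by Section 3.2.

The 24 edges are parallel to the 24 permutations of the primitive integer vectors
$$(11,5,-4),\quad(17,17,59),\quad(47,131,131),\quad(1,31,-8),\quad(11,-67,68).$$
Vectors from different orbits have different sets of absolute values. Two vectors from one orbit are never opposite, since their coordinate sum is non-zero. So no two edges are parallel. ∎

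### 4.2. The flex is of a new kind

Let $P^t$ be the flex of $P_*$ constructed above. It is analytic in $t$. By (3.4), at $t=0$ the derivatives $\dot X_k$ are non-zero and alternate in sign. Since $X_k=X_{k+1}$ at $t=0$, it follows that $\ddot Y_k\neq0$. So the axis of every kite changes length on every time interval. Also, no face is a rhombus.

Following [1], a *Minkowski flex* is a Minkowski sum of two motions. One must of course disregard the decompositions $P^t=\gamma P^t+(1-\gamma)P^t$. A flex is *dissectable* if a moving hyperplane cuts it into two motions of full-dimensional polytopes. The next proposition is Theorem 1.1(ii).

**Proposition 4.1.** *If $P^t=Q^t+R^t$ for motions $Q^t$ and $R^t$, then $Q^t$ is a translate of $\gamma P^t$ for a constant $\gamma\in[0,1]$. Moreover, $P^t$ is not dissectable.*

*Proof.* Consider a kite with sides $a\ne b$ and squared axis $Y$. Its other diagonal meets the axis at the fraction $\rho$ of the way along it and has squared length $L$, where
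$$\rho=\frac12+\frac{b^2-a^2}{2Y},\qquad L=2(a^2+b^2)-Y-\frac{(a^2-b^2)^2}Y.$$
So when $Y$ varies, $\rho$ is not constant, and the functions $1,Y,L$ are linearly independent. The same holds for the kites at $S$.

Suppose $P^t=Q^t+R^t$. Each edge $e$ of $P^t$ has a summand in $Q^t$ that equals $\gamma_e$ times $e$, up to translation. This summand is a vertex or an edge of $Q^t$. So $\gamma_e$ takes finitely many values, and by continuity it is constant. Around a face $v_1v_2v_3v_4$ we get $\sum_i\gamma_i(v_{i+1}-v_i)=0$. Unless the four $\gamma_i$ agree, this is a non-trivial affine dependence that does not depend on $t$. It would force $\rho$ to be constant. Hence all $\gamma_e$ agree.

Now suppose a moving plane dissects $P^t$, and that it crosses the interior of some face. The resulting chord has constant length, and its endpoints have fixed positions on the edges of that face. So its direction vector is $\sum_ic_iv_i$ with constants $c_i$ summing to zero, and its squared length is
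$$-\sum_{i<j}c_ic_j\|v_i-v_j\|^2.$$
Since the chord does not lie in an edge, $c_1c_3$ or $c_2c_4$ is non-zero. This contradicts the independence of $1,Y,L$.

So the plane meets the boundary of $P^t$ in a cycle of edges. This cycle contains a vertex of degree three, and its two edges there span a face plane. But a face plane does not dissect $P^t$. ∎

### 4.3. Hyperbolic and spherical space

We prove Theorem 1.1(iv). For small $|\kappa|$, the map $p\mapsto(1,p)/\sqrt{1+\kappa\|p\|^2}$ embeds a neighbourhood of $P_*$ in $\mathbb X_\kappa$. It preserves coplanarity and convexity, and coordinate permutations remain isometries. The pullback $\delta_\kappa$ of $\delta$ is smooth in $\kappa$, also at $\kappa=0$.

Replace $y$, $y'$, $S$ by
$$\tilde y=(1+s_1)y,\qquad\tilde y'=(1+s_2)y',\qquad\tilde S=(1+s_3)S,$$
and extend by symmetry. The faces at $N$ remain planar and mirror symmetric, so they remain kites.

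By (4.1) we have $28x=15y+15y'-2S$. So the faces at $\tilde S$ are planar kites provided that
$$\delta_\kappa(x,\tilde y)=\delta_\kappa(x,\tilde y'),\qquad\delta_\kappa(\tilde S,\tilde y)=\delta_\kappa(\tilde S,\tilde y'),\qquad\frac{15}{1+s_1}+\frac{15}{1+s_2}-\frac2{1+s_3}=28.$$
These equations hold at $\kappa=0$, $s=0$. Up to non-zero row factors, their Jacobian with respect to $s$ at this point is
$$\begin{pmatrix}28&-3&0\\-7&32&-25\\15&15&-2\end{pmatrix},$$
which has determinant $9875$.

The implicit function theorem gives solutions $s(\kappa)\to0$ for all small $\kappa$ of either sign. By continuity the resulting kite trapezohedra are convex and not rotational. So they are flexible by Section 3.2. Rescaling to curvature $\pm1$ multiplies lengths by $\sqrt{|\kappa|}$. ∎

### 4.4. Proof of the second part of Theorem 1.2

Fix $n\ge5$. We find the required polyhedra by bifurcation from rotational ones.

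For $\phi$ near $\pi/n$ and $h>0$, put $g=\cos\phi>\frac12$ and
$$N=-S=\big(0,0,\tfrac12(1+g)h\big),\qquad z_j=\big(\cos j\phi,\ \sin j\phi,\ \tfrac12(-1)^j(1-g)h\big).$$
The pairs $(x_k,y_k)=(z_{2k},z_{2k+1})$ form an orbit of $T$, with
$$a^2=2-2g+(1-g)^2h^2,\quad b^2=c^2=1+g^2h^2,\quad D=(1+g)h,\quad X_k=Y_k=1+h^2.$$
For $\phi=\pi/n$ this is a convex rotational trapezohedron, polar to an antiprism.

Rescale so that $X_k=Y_k=1$. For the resulting values of $a,b,c,D$, and with $Z_{2k}=X_k$ and $Z_{2k+1}=Y_k$, the recurrence (3.5) becomes
$$Z_{j-1}+Z_j+Z_{j+1}+\frac\mu{Z_j}=3+\mu,\qquad\mu=(2g-1)\,\frac{(2g+1)h^2-1}{h^2+1}.\tag{4.2}$$
As $h$ runs through $(0,\infty)$, $\mu$ increases from $1-2\cos\phi$ to $1+2\cos2\phi$. Since $n\ge5$, the value $\mu_0=1+2\cos(3\pi/n)$ lies strictly inside this range when $\phi=\pi/n$. So we may use $(\phi,\mu)$ near $(\pi/n,\mu_0)$ as parameters that determine $a,b,c,D$.

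Consider (4.2) on the space of even $2n$-periodic sequences. The sequence $Z\equiv1$ is a solution for every $\mu$. The linearization there has the eigenvectors $(\cos(\pi mj/n))_j$ for $0\le m\le n$, with the distinct eigenvalues $1+2\cos(\pi m/n)-\mu$. So a simple eigenvalue crosses zero transversally at $\mu_0$. By the Crandall–Rabinowitz theorem on bifurcation from a simple eigenvalue [7], there is a continuous curve of solutions
$$Z_j(s)=1+s\cos(3\pi j/n)+o(s),\qquad\mu(s)\to\mu_0\quad(s\to0).$$

It remains to close up the surface. Take the lengths given by $(\phi,\mu(s))$, and choose $(x_0,y_0)$ continuously with $X_0=Z_0(s)$ and $Y_0=Z_1(s)$. By (4.2), the orbit of this pair has squared axes $Z_j(s)$. So $T^n(x_0,y_0)$ spans with $N,S$ a tetrahedron that has the same edge lengths and orientation as $NSx_0y_0$. It therefore arises from $(x_0,y_0)$ by a rotation about $NS$.

The angle $\Theta(s,\phi)$ of this rotation can be chosen continuously with $\Theta(0,\phi)=2n\phi$. By the intermediate value theorem, for small $s$ there is $\phi(s)\to\pi/n$ with $\Theta(s,\phi(s))=2\pi$. The orbit is then $n$-periodic and close to a convex trapezohedron, so it is a kite $n$-trapezohedron. For small $s\ne0$ it is not rotational, because $Z_2(s)\ne Z_0(s)$. ∎

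## 5. A necessary condition for flexibility

We now prove Theorem 1.3. At a pole of a dihedral angle, the edges and face normals of a polyhedron determine lines in a tree. Cutting the tree in two will single out the set $C$.

### 5.1. Involutions and the tree of lattices

Let $\mathbb K=\mathbb C((z))$ and $\mathcal O=\mathbb C[[z]]$. The homothety classes of $\mathcal O$-lattices in $\mathbb K^2$ are the nodes of a tree $\mathcal T$ [18, Chapter II.1]. Two classes are joined by a link if they have representatives $\Lambda\supset\Lambda'$ with $\dim_{\mathbb C}\Lambda/\Lambda'=1$.

By an *involution* we mean a traceless $2\times2$ matrix $a$ over $\mathbb K$ with $a^2=I$. Two involutions anticommute if and only if their product is traceless.

**Lemma 5.1.** *Let $a$ be an involution with eigenbasis $b_1,b_2$.*

*(i) The nodes preserved by $a$ form a line $L(a)$ in $\mathcal T$. They are the classes of $\Lambda_k=\mathcal Ob_1\oplus z^k\mathcal Ob_2$ for $k\in\mathbb Z$.*

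*(ii) An involution $u$ that anticommutes with $a$ has the form $\left(\begin{smallmatrix}0&\zeta^{-1}\\ \zeta&0\end{smallmatrix}\right)$ in this basis. The lines $L(a)$ and $L(u)$ meet only in the class of $\Lambda_{\operatorname{ord}\zeta}$.*

*Proof.* A lattice preserved by $a$ is preserved by the projections $\frac12(I\pm a)$. So it splits along the eigenlines, which gives (i). In (ii), $u$ exchanges the eigenlines. It preserves $\Lambda_k$ exactly when $\operatorname{ord}\zeta\ge k$ and $k\ge\operatorname{ord}\zeta$. ∎

Given a link $\Lambda\supset\Lambda'$, let $\mathcal I$ be the algebra of matrices that map each of the two lattices into itself. Its action on $\Lambda/\Lambda'$ is a homomorphism of $\mathbb C$-algebras $\chi\colon\mathcal I\to\mathbb C$. If $L(u)$ contains the link, then $u\in\mathcal I$ and $\chi(u)=\pm1$.

### 5.2. Proof of Theorem 1.3

Let $P$ be flexible. Start the flex at the last moment up to which it is congruent to $P$, and restrict it to a short time interval, so that it is convex. If every 3-face moved trivially, then Cauchy's theorem and induction on the dimension of faces would make the whole motion trivial. So we may assume $d=3$. By Stoker's theorem, the dihedral angle at some edge $e_0$ is not constant.

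*Step 1: matrix equations.* We attach an involution $u_e$ to each oriented edge $e=ij$, and an involution $a_{\sigma i}$ to each *corner*, that is, to each face $\sigma$ with a vertex $i\in\sigma$.

In the Euclidean case, use the Pauli matrices to identify $\mathbb C^3$ with the traceless matrices, so that $vw+wv=2\langle v,w\rangle I$. Put $u_e=(p_j-p_i)/\ell_e$, and let $a_{\sigma i}=a_\sigma$ be the unit normal of $\sigma$.

In the curved cases, identify hyperbolic space with the positive Hermitian matrices of determinant $1$, and the sphere with $SU(2)$. Face planes are given by normals $n_\sigma$, scaled so that $\det n_\sigma=-1$. The constraints are
$$\det p_i=1,\qquad\operatorname{tr}(n_\sigma p_i^{-1})=0\ \ (i\in\sigma),\qquad\operatorname{tr}(p_jp_i^{-1})=\lambda_e+\lambda_e^{-1}\ \ (e=ij).$$
Here $\lambda_e=\exp(\ell_e)$ in hyperbolic space and $\lambda_e=\exp(\sqrt{-1}\,\ell_e)$ on the sphere, so $\lambda_e\ne\pm1$. Define involutions by
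$$a_{\sigma i}=n_\sigma p_i^{-1},\qquad p_jp_i^{-1}=\tfrac12(\lambda_e+\lambda_e^{-1})I+\tfrac12(\lambda_e-\lambda_e^{-1})u_e.\tag{5.1}$$
If $e=ij$ lies in $\sigma$, then $a_{\sigma i}=a_{\sigma j}\,p_jp_i^{-1}$. Taking traces shows that $u_e$ anticommutes with $a_{\sigma j}$.

In all three cases the constraints are polynomial equations. Over any field containing $\mathbb C$ they imply that $u_e$ anticommutes with $a_{\sigma i}$ whenever $i\in e\subset\sigma$. For a real solution, the cosine of the dihedral angle at $e=\sigma\cap\tau$ is $\pm\frac12\operatorname{tr}(a_{\sigma i}a_{\tau i})$.

*Step 2: a pole.* For $e_0=\sigma_0\cap\tau_0$ this trace takes infinitely many values on the complex solution set. So it is non-constant on some irreducible algebraic curve in that set, and it has a pole on the smooth projective model of the curve. Expanding at the pole gives a solution over $\mathbb K$ with
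$$\operatorname{tr}(a_{\sigma_0i}\,a_{\tau_0i})\notin\mathcal O\qquad(i\in e_0).\tag{5.2}$$

*Step 3: the cut.* For an edge $e=ij$ of a face $\sigma$, let $\pi(e,\sigma)$ be the node in which $L(u_e)$ meets $L(a_{\sigma i})$. It does not depend on the choice of the endpoint $i$. This is clear in the Euclidean case, and otherwise it follows from (5.1) and $a_{\sigma i}=a_{\sigma j}\,p_jp_i^{-1}$.

Two matrices that preserve a common lattice have a product with trace in $\mathcal O$. So (5.2) gives $\pi(e_0,\sigma_0)\ne\pi(e_0,\tau_0)$. Choose a link $\Lambda\supset\Lambda'$ on the path between these two nodes, and let $\mathcal I$ and $\chi$ belong to this link. Removing it splits $\mathcal T$ into a *positive* side containing $\Lambda$ and a *negative* side containing $\Lambda'$.

Call an edge $e=\sigma\cap\tau$ *cut* if $\pi(e,\sigma)$ and $\pi(e,\tau)$ lie on different sides. Then $L(u_e)$ contains the link, so $u_e\in\mathcal I$ and $\chi(u_e)=\pm1$. The edge $e_0$ is cut.

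*Step 4: Euclidean space.* Orient the faces coherently, and let $u_{e,\sigma}=\pm u_e$ follow the boundary of $\sigma$. Then $\sum_{e\subset\sigma}\ell_eu_{e,\sigma}=0$. Put
$$w_\sigma=\sum_{\pi(e,\sigma)\text{ positive}}\ell_eu_{e,\sigma}=-\sum_{\pi(e,\sigma)\text{ negative}}\ell_eu_{e,\sigma}.$$
We claim that $w_\sigma\in\mathcal I$ and $\chi(w_\sigma)=0$.

If one of the two sums is empty, then $w_\sigma=0$. Otherwise $L(a_\sigma)$ contains the link, and we can choose an eigenbasis of $a_\sigma$ with $\Lambda=\Lambda_0$ and $\Lambda'=\Lambda_1$. By Lemma 5.1(ii), the terms of the first sum have $\operatorname{ord}\zeta\le0$, so the upper right entry of $w_\sigma$ lies in $\mathcal O$. The terms of the second sum have $\operatorname{ord}\zeta\ge1$, so the lower left entry lies in $z\mathcal O$. The diagonal entries vanish. This proves the claim.

Now add up the $w_\sigma$. An edge that is not cut contributes either nothing or two opposite terms. So, with $C$ the set of cut edges,
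$$\sum_\sigma w_\sigma=\sum_{e\in C}\pm\ell_eu_e.$$
Applying $\chi$ gives $\sum_{e\in C}\pm\ell_e=0$.

*Step 5: curved spaces.* Call a corner $(\sigma,i)$ with edges $e,e'$ *cut* if $\pi(e,\sigma)$ and $\pi(e',\sigma)$ lie on different sides. Both nodes lie on $L(a_{\sigma i})$, so then $a_{\sigma i}\in\mathcal I$ and $\chi(a_{\sigma i})=\pm1$.

Form a graph on the vertices and faces of $P$. Join $i$ to $j$ for each cut edge $ij$, and join $i$ to $\sigma$ for each cut corner $(\sigma,i)$. As we go once around a vertex or a face of $P$, the node $\pi(e,\sigma)$ changes sides an even number of times. So all degrees in this graph are even, and $e_0$ lies on a cycle. Let $C$ be the set of edges of $P$ on that cycle.

Label each vertex $i$ by the matrix $p_i$ and each face $\sigma$ by $n_\sigma$. For consecutive labels $m,m'$ on the cycle, $m'm^{-1}$ lies in $\mathcal I$. By (5.1), its image under $\chi$ is $\lambda_e^{\pm1}$ along an edge and $\pm1$ along a corner. These quotients multiply to $I$, so
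$$\prod_{e\in C}\lambda_e^{\pm1}=\pm1.$$
Thus $\sum_{e\in C}\pm\ell_e$ is zero in hyperbolic space and a multiple of $\pi$ on the sphere. ∎

### 5.3. Affine images

Parallel edges are necessary after all if flexibility is to survive affine maps.

**Corollary 5.2.** *Let $P\subset\mathbb R^d$, $d\ge3$, be a polytope in which no 3-face has two parallel edges. Then $AP$ is rigid for all $A\in\mathrm{GL}_d(\mathbb R)$ outside a closed set of measure zero.*

*Proof.* Let $v_e$ be the edge vectors of $P$. By Theorem 1.3, if $AP$ is flexible, then $A$ is a zero of one of finitely many functions
$$f(A)=\sum_{e\in C}\pm\|Av_e\|,$$
where $C\neq\varnothing$ and the $v_e$ with $e\in C$ are pairwise non-parallel.

Each $f$ is analytic on $\mathrm{GL}_d(\mathbb R)$ and unchanged when $A$ is followed by a reflection. If its zero set had positive measure, then $f$ would vanish on $\mathrm{GL}_d(\mathbb R)$, and by continuity on all matrices. Matrices of rank one would give $\sum_{e\in C}\pm|\lambda(v_e)|=0$ for every linear functional $\lambda$. But at a generic $\lambda$ that vanishes on a given $v_e$, exactly one term of this sum fails to be differentiable. This is a contradiction. ∎

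Applied to $P_*$, this proves Theorem 1.1(iii) and completes the proof of Theorem 1.1.

## 6. Further discussion and outlook

### 6.1. Higher dimensions

The products of $P_*$ with simplices are flexible, but they have parallel edges. Our construction does not settle the following.

**Question 6.1.** Must a flexible polytope in $\mathbb R^d$ with $d\ge4$ have parallel edges? Are there flexible hyperbolic polytopes of dimension $d\ge4$?

### 6.2. Volume and other mechanisms

Coning from $N$ divides a Euclidean kite $n$-trapezohedron into $2n$ tetrahedra of volume $|W|/6$ each. By Lemma 3.2, our flex therefore preserves the volume, even though the faces change shape. The flexing cube shows that this fails for general flexes.

The flex itself is built from two involutions, each of which flips a path from $N$ to $S$ across a face, together with a flow that both of them reverse. It would be interesting to know how special this is.

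**Question 6.2.** Which other combinatorial types have flexible realizations without parallel edges? Can such a polyhedron have more than one degree of freedom?
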